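\documentclass[12pt]{amsart}

\usepackage{amssymb,euscript,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ah}{{\mathfrak a}}
\newcommand{\ce}{{\mathfrak c}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\te}{{\mathfrak t}}
\newcommand{\ut}{{\mathfrak u}}
\newcommand{\z}{{\mathfrak z}}
\newcommand{\tri}{\mathfrak{sl}_2}
\newcommand{\eus}{\EuScript}
\newcommand{\N}{{\mathcal N}}
\newcommand{\co}{{\mathbf O}}
\newcommand{\sh}{{\mathcal O}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ov}{\overline}
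\newcommand{\bbk}{\mathbb F}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\setlength{\parskip}{2pt plus 4pt minus 0pt}
\vskip1.5ex

\title{A converse to Kostant's theorem on the null-cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}
\noindent
We work over an algebraically closed field $\bbk$ of characteristic zero.
Let $Q$ be a connected linear algebraic group with Lie algebra $\q$. The {\it null-cone\/}
$\N\subset\q^*$ is defined by the ideal that the homogeneous $Q$-invariants of positive degree
generate in $\eus S(\q)=\bbk[\q^*]$. Suppose first that $\q$ is reductive, i.e., a direct sum of a
semisimple and an abelian ideal. Then, by Kostant \cite{ko63}, $\eus S(\q)^Q$ is a polynomial
ring and $\eus S(\q)$ is free over it. Moreover, $\N$ is a normal variety, and it is the closure of a
regular orbit whose boundary contains no divisors. These geometric facts
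identify the harmonic polynomials with the functions on a homogeneous space, and so lead to
Kostant's multiplicity formula.

Much effort has gone into carrying this theory over to non-reductive Lie algebras.
Polynomiality and freeness hold for the Takiff algebras \cite{rt,must}, for the centralisers in
$\mathfrak{gl}_n$ \cite{ppy}, for many $\mathbb Z_2$-contractions \cite{coadj07}, and, as
Panyushev and Yakimova showed in \cite{py}, for Feigin's contraction
$\mathfrak b\ltimes(\g/\mathfrak b)^a$ of any semisimple $\g$. The null-cone behaves less well.
It is irreducible for the Takiff algebras (see \cite{must,rims07}), but it is reducible for Feigin's
contraction \cite{py} and can be non-reduced for a centraliser \cite{surpr}.
One is led to ask whether there is any non-reductive Lie algebra for which the whole of
Kostant's theorem is true. We prove that there is none (Theorem~\ref{thm:main}):

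{\it If a regular coadjoint orbit has the origin in its closure, and its boundary has
codimension at least two in this closure, then $\q$ is reductive.}

\noindent
Nothing is assumed here about the invariants of $Q$, not even that non-constant ones exist.
It follows that
\[
   \dim(\N\cap\q^*_{sing})\ \ge\ \dim\q-\ind\q-1
\]
for every non-reductive algebraic $\q$, and that a unimodular $\q$ whose null-cone is normal and
has a dense orbit is reductive. Another consequence is the sharp bound
$\codim\q^*_{sing}\le\ind\q+1$, valid for all non-abelian algebraic $\q$ other than $\tri$.
By a separate argument, we show that a $Q$-stable space of harmonic polynomials also forces
reductivity, provided that the invariants cut out at least one regular orbit.

The closest earlier results are due to Namikawa. He proved that a singular conical symplectic
variety whose coordinate ring is generated in degree one is a nilpotent orbit closure in a
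semisimple Lie algebra \cite{nam2}, and that it is the whole nilpotent cone if it is a complete
intersection \cite{nam1}. In these theorems the symplectic form is assumed to extend to a
resolution of singularities, which forces the number of symplectic leaves to be finite.
The key step \cite[Prop.\,4]{nam2} finds infinitely many orbits in the boundary of a conical orbit
of a non-reductive group, but it does not bound the codimension of that boundary.
We assume neither the extension property nor finiteness, and we find a boundary divisor.
On the other hand, our method is confined to regular orbits.

In Section~\ref{sect1}, we show that a regular orbit closure without boundary divisors is
\'etale-locally a fibre of a system of invariants. Section~\ref{sect2} contains two lemmas on
reductive groups. The main theorem is proved in Section~\ref{sect3} by reduction with respect to
abelian ideals, a standard tool of the orbit method (see e.g.\ \cite{duflo}).
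Its consequences are collected in Section~\ref{sect4}.

\noindent
{\sl Notation.} \nopagebreak

-- \ If $Q$ acts on an irreducible variety $P$, then the orbits of maximal dimension, and their
points, are {\it regular}. The other points form the closed subset $P_{sing}$. The stabiliser of
$\xi\in P$ is $Q_\xi$, its identity component is $Q_\xi^\circ$, and its Lie algebra is $\q_\xi$.

-- \ $\ind\q$ is the codimension of a regular orbit in $\q^*$.

-- \ An orbit $\co$ has a {\it small boundary\/} if $\dim(\ov\co\setminus\co)\le\dim\co-2$.
We put $\dim\varnothing=-\infty$.

-- \ For polynomials $q_1,\dots,q_c$ on a vector space, $J(q_1,\dots,q_c)$ is the contraction of
a fixed nonzero constant polyvector of top degree with $dq_1\wedge\dots\wedge dq_c$. It vanishes at
the critical points of $q=(q_1,\dots,q_c)$, and elsewhere it spans the top exterior power of
$\ker dq$.

\section{On regular orbits with a small boundary}
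\label{sect1}

\noindent
This section deals with arbitrary actions, and no Poisson structure is involved.
We need three facts from algebraic geometry. The first is Grothendieck's connectedness theorem
\cite[Exp.\,XIII, Th.\,2.1]{sga2}, applied to the completed local ring of a normal variety, which is
a domain.

\begin{lm}[Connectedness]   \label{lm:conn}
Let $F$ be the zero set of $l$ regular functions on a normal irreducible variety of dimension $n$.
If $F=F_1\cup F_2$, where $F_1$ and $F_2$ are unions of irreducible components of $F$ having a
common point, then $\dim(F_1\cap F_2)\ge n-l-1$.
\end{lm}

\begin{lm}[Purity]   \label{lm:purity}
{\sf (i)} A morphism from a normal variety to a smooth variety that is \'etale outside a closed
subset of codimension $\ge 2$ of the source is \'etale.

{\sf (ii)} If a variety $Z$ is a local complete intersection and $Z_1\subset Z$ is closed of
codimension $\ge 3$, then every finite \'etale cover of $Z\setminus Z_1$ extends to a finite
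\'etale cover of $Z$.
\end{lm}

Part (i) is the form of the Zariski--Nagata theorem in which quasi-finiteness is not assumed, see
\cite[Tag 0EA4]{stacks}. For (ii), see \cite[Exp.\,X, \S\,3]{sga2}.

\subsection{}
Let $Q$ act on an affine space $P$ of dimension $n$. Write $d$ for the dimension of the regular
orbits and set $l=n-d$.

\begin{thm}   \label{thm:local}
Let $\co\subset P$ be a regular orbit with a small boundary, $X=\ov\co$, and $\xi\in X$.
There are an irreducible $Q$-variety $\Theta$ with $\codim\Theta_{sing}\ge 2$, an equivariant
\'etale morphism $\sigma:\Theta\to P$, a point $y\in\sigma^{-1}(\xi)$, and functions
$f_1,\dots,f_l\in\bbk[\Theta]^Q$ that generate the ideal of $\sigma^{-1}(X)$ at $y$. Furthermore,

{\sf (i)} \ $X$ is normal;

{\sf (ii)} \ every orbit whose closure contains $\xi$ lies in $X$;

{\sf (iii)} \ $\q_\xi$ acts trivially on the annihilator of the Zariski tangent space $T_\xi X$ in
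$T^*_\xi P$.
\end{thm}
\begin{proof}
1) \ Take $e\in\co$ and an $l$-dimensional affine subspace through $e$ transversal to $\co$.
Let $S$ be its open subset consisting of all $s$ such that $T_sS\oplus\q{\cdot}s=T_sP$.
Let $\Gamma$ be the normalisation of the closure of $\{(s,g{\cdot}s)\mid s\in S,\ g\in Q\}$ in
$S\times P$. It is an irreducible $Q$-variety of dimension $n$, with an invariant morphism
$\tau:\Gamma\to S$ and an equivariant morphism $\sigma:\Gamma\to P$. The map
$(g,s)\mapsto(s,g{\cdot}s)$ lifts to $a:Q\times S\to\Gamma$. Let $\Omega$ be the image of $a$.

The morphism $\sigma a$ is smooth. Hence each point of $Q\times S$ lies on a smooth irreducible
locally closed subvariety of dimension $n$ on which $\sigma a$ is \'etale. The restriction of $a$
to this subvariety is unramified and dominant. As $\Gamma$ is normal, it is \'etale
\cite[Exp.\,I, Th.\,9.5]{sga1}. Therefore $\Omega$ is open and smooth, and $\sigma$ is \'etale on
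$\Omega$. Since $\tau a$ is the projection to $S$, the morphism $\tau$ is smooth on $\Omega$.

2) \ Let $f_1,\dots,f_l$ be the pull-backs under $\tau$ of affine coordinates on $S$ centred at
$e$. They define the scheme $F=\tau^{-1}(e)$. Its open subset $\tilde\co=F\cap\Omega$ is one
orbit, so the closure $\tilde X$ of $\tilde\co$ is an irreducible component of $F$, and the other
components do not meet $\tilde\co$. The restriction of $\sigma$ to $F$ is finite. Hence it maps
$\tilde X$ onto $X$. The orbits in $\tilde X\setminus\tilde\co$ have dimension less than $d$, so
they are mapped into $X\setminus\co$. Thus
\begin{equation}   \label{eq:small}
   \dim(\tilde X\setminus\tilde\co)\le d-2 .
\end{equation}
By Lemma~\ref{lm:conn} and \eqref{eq:small}, no other component of $F$ meets $\tilde X$.

Suppose that a prime divisor $D\subset\Gamma\setminus\Omega$ meets $\tilde X$. Every component of
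$D\cap F$ has dimension at least $n-1-l=d-1$, and one of them lies in
$\tilde X\setminus\tilde\co$. This contradicts \eqref{eq:small}. Consequently, if $\Theta$ is obtained
from $\Gamma$ by deleting all prime divisors contained in $\Gamma\setminus\Omega$, then
$\tilde X\subset\Theta$ and $\codim(\Theta\setminus\Omega)\ge 2$. All points of $\Omega$ are
regular, and $\sigma$ is \'etale on $\Theta$ by Lemma~\ref{lm:purity}(i).
Along $\tilde X$, the scheme $F$ is now a complete intersection in a smooth variety, and it is
smooth in codimension one. By Serre's criterion, it is normal there.

3) \ Choose $y\in\tilde X$ over $\xi$. Let $Y\subset P$ be an orbit closure containing $\xi$, and let
$\tilde Y$ be an irreducible component of its preimage in $\Theta$ that passes through $y$.
As $\sigma$ is \'etale, $\tilde Y$ dominates $Y$ and has a dense orbit. Hence the $f_i$ vanish on
$\tilde Y$, so that $\tilde Y\subset\tilde X$ and $Y\subset X$. This proves (ii). For $Y=X$, we see
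that the reduced schemes $\sigma^{-1}(X)$ and $F$ coincide near $y$. Thus the $f_i$ generate the
required ideal, and $X$ is normal at $\xi$. Finally, the annihilator of $T_\xi X$ is spanned by the
differentials of the $f_i$ at $y$. They are fixed by $Q_y$, whose Lie algebra is $\q_\xi$.
\end{proof}

\subsection{}   \label{subs:linear}
Now let $P=V$ be a $Q$-module. Its null-cone is defined by the ideal $I$ generated by the
homogeneous invariants of positive degree. The {\it asymptotic cone\/} of an orbit is the zero set
of the top homogeneous components of the polynomials vanishing on the orbit. It is $Q$-stable, has
the same dimension as the orbit, and lies in the null-cone. In particular, the null-cone has
dimension at least $d$.

\begin{cor}   \label{cor:cone}
Let $X\subset V$ be the closure of a regular orbit with a small boundary, and suppose that $0\in X$.
Then $I$ is the ideal of $X$, and it is generated by $l$ homogeneous invariants $q_1,\dots,q_l$.
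The set of critical points of $q=(q_1,\dots,q_l)$ has codimension at least $3$ in $V$.
\end{cor}
\begin{proof}
Invariants are constant on $X$, so $I$ vanishes on $X$. Apply Theorem~\ref{thm:local} with $\xi=0$,
and regard the $f_i$ as formal power series on $V$. Their homogeneous components are invariants.
Hence $I$ and the ideal of $X$ have the same completion at $0$, namely $(f_1,\dots,f_l)$.
The completion of the graded ring $\bbk[V]/I$ is thus a normal domain of dimension $d$.
It follows that $I$ is the prime ideal of $X$ and that a minimal set of homogeneous invariants
generating $I$ has $l$ elements.

These elements form a regular sequence. Therefore the coordinate ring of each scheme fibre of $q$
has a filtration with associated graded ring $\bbk[X]$, and so each fibre is a normal variety of
dimension $d$. The critical set is the union of the singular loci of the fibres, and a general
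fibre is smooth. Hence this set has dimension at most $(l-1)+(d-2)$.
\end{proof}

\section{Null-cones of reductive groups}
\label{sect2}

\noindent
Here $G$ is a connected reductive group acting linearly and non-trivially on a vector space $V$,
and $Z=\{z\in V\mid 0\in\ov{G{\cdot}z}\}$ is the null-cone. We assume in this section that
\begin{center}
{\it $Z$ is the closure of an orbit $G{\cdot}v$ with a small boundary.}
\end{center}
Set $k=\dim Z$ and $c=\dim V-k$. By Subsection~\ref{subs:linear}, $G{\cdot}v$ is regular; in
particular, $v\ne 0$. By Theorem~\ref{thm:local} and Corollary~\ref{cor:cone}, $Z$ is a normal complete
intersection defined by invariants $q_1,\dots,q_c$, and the $k$-vector field $J=J(q_1,\dots,q_c)$
vanishes only in codimension $\ge 3$. We regard the elements of $\g$ as vector fields on $V$.

\begin{lm}   \label{lm:wedge}
For any $x_1,\dots,x_k\in\g$, one has $x_1\wedge\dots\wedge x_k=\gamma J$, where $\gamma$ is a
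polynomial that vanishes on $V_{sing}$.
\end{lm}
\begin{proof}
The fields $x_i$ annihilate the $q_j$. Hence the equality holds on $\{J\ne 0\}$ with a regular
function $\gamma$, and $\gamma$ extends to $V$. Let $D=\{\gamma\ne 0\}$ and $D'=D\cap\{J\ne0\}$.
On $D'$, the fields $x_i$ and the differentials $dq_j$ give an exact sequence
\[
   0\to\sh^{\,k}\to V\otimes\sh\to\sh^{\,c}\to 0 .
\]
Since $D$ is smooth and affine and $D\setminus D'$ has codimension $\ge 3$, we have
$\bbk[D']=\bbk[D]$ and $H^1(D',\sh)=0$. So there are vector fields $\theta_1,\dots,\theta_c$ on
$D$ with $\theta_i(q_j)=\delta_{ij}$. Thus $J$ has no zeros in $D$, and $x_1,\dots,x_k$ are linearly
independent at every point of $D$. That is, $D\cap V_{sing}=\varnothing$.
\end{proof}

\begin{rmk}
Comparing products of tangent vector fields with the Jacobian of the invariants is a familiar
device, cf.\ \cite{knop} and \cite[\S\,1]{coadj07}. Lemma~\ref{lm:wedge} is an easy relative of the
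Lipman--Zariski property of complete intersections \cite{kall}.
\end{rmk}

\begin{lm}   \label{lm:codim2}
If the unipotent radical of $G_v^\circ$ is central in $G_v^\circ$, then
$\dim(Z\setminus G{\cdot}v)=k-2$.
\end{lm}
\begin{proof}
Assume that $Z\setminus G{\cdot}v$ has codimension $\ge 3$ in $Z$. By Lemma~\ref{lm:purity}(ii),
the cover $G/G_v^\circ\to G{\cdot}v$ extends to a finite \'etale cover $\tilde Z\to Z$.
Here $\tilde Z$ is normal and affine, and $\bbk[\tilde Z]=\bbk[G/G_v^\circ]$. So $G$ acts on
$\tilde Z$ with a dense orbit, and hence with only one closed orbit. Since all points over $0$ are
fixed by $G$, the cover has degree one. Thus $G_v$ is connected, and $G_v=R\times U$ with $R$
reductive and $U$ a vector group.

If $U$ is trivial, then $G{\cdot}v$ is affine. As $\bbk[G{\cdot}v]=\bbk[Z]$, we get
$G{\cdot}v=Z\ni 0$, which is false. Hence there is a nonzero homomorphism
$\psi:G_v\to\mathbb G_a$. The variety $Z$ is affine and Cohen--Macaulay, so
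$H^1(G{\cdot}v,\sh)=0$. Therefore the $\mathbb G_a$-torsor over $G{\cdot}v$ associated with $\psi$
is trivial. This means that some $\varphi\in\bbk[G]$ satisfies
$\varphi(gh)=\varphi(g)+\psi(h)$ for all $g\in G$ and $h\in G_v$. Applying the Reynolds operator
$\bbk[G]\to\bbk$ in the variable $g$, we obtain $\psi=0$, a contradiction.
\end{proof}

\section{Regular orbits of the coadjoint representation}
\label{sect3}

\noindent
We now prove the main theorem. Fix a Levi decomposition $Q=G\ltimes N$, where $G$ is reductive and
$N$ is the unipotent radical. For the sake of induction, we have to consider certain affine
subspaces of $\q^*$. Let $\z\subset\n$ be an ideal of $\q$ and $\chi\in\z^*$ a $Q$-invariant linear
form. Set
\[
   P=P(Q,\z,\chi)=\{\xi\in\q^*\mid \xi\vert_\z=\chi\} .
\]
This is a $Q$-stable affine space whose cotangent space at each point is $\q/\z$. Regularity is
understood with respect to the action on $P$. The Lie--Poisson bivector $\Pi$ is tangent to $P$,
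and its rank at $\xi$ is $\dim Q{\cdot}\xi$. Every Hamiltonian vector field is a combination, with
functions as coefficients, of the vector fields given by elements of $\q$.

\subsection{}
Call an ideal $\ah$ of $\q$ {\it admissible\/} if $\z\subsetneq\ah\subset\n$ and
$[\ah,\ah]\subset\ker\chi$. Let $p:P\to\ah^*$ be the restriction map. For $v\in p(P)$, the group
$Q'=Q_v^\circ$ contains $A=\exp\ah$ as a normal unipotent subgroup. So we can form the space
$P'=P(Q',\ah,v)$, and $\dim P'<\dim P$. Restriction to $\q'=\q_v$ is a surjective affine map
$\rho:p^{-1}(v)\to P'$.

\begin{lm}   \label{lm:mackey}
{\sf (i)} The fibres of $\rho$ are the $A$-orbits in $p^{-1}(v)$.

{\sf (ii)} Let $\co\subset P$ be a regular orbit with a small boundary, $v\in p(\co)$, and
$\xi\in\ov\co\cap p^{-1}(v)$. Then $\rho(\xi)$ lies in the closure of a regular $Q'$-orbit
$\co'\subset P'$ with a small boundary, and $\rho^{-1}(\co')\subset\co$.
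\end{lm}
\begin{proof}
(i) Let $\eta\in p^{-1}(v)$ and $a\in\ah$. Since $[\ah,\ah]\subset\ker\chi$, we have
$\exp(a){\cdot}\eta=\eta+a{\cdot}\eta$, and $(a{\cdot}\eta)(x)=v([x,a])$ for $x\in\q$. Hence the
annihilator of $\ah{\cdot}\eta$ in $\q$ is $\q_v$, and $A{\cdot}\eta=\eta+\q_v^\perp$.

(ii) By (i), $\dim Q{\cdot}\eta=2\dim Q{\cdot}v+\dim Q'{\cdot}\rho(\eta)$ for all
$\eta\in p^{-1}(v)$. So $\rho$ takes the points of $\co\cap p^{-1}(v)$ to regular points of $P'$.
Set $X_v=\ov\co\cap p^{-1}(v)$. The open subset $\ov\co\cap p^{-1}(Q{\cdot}v)$ of $\ov\co$ is a
homogeneous bundle over $Q{\cdot}v$ with fibre $X_v$. Hence $X_v$ has pure dimension, and the
complement of the $Q_v$-orbit $X_v\cap\co$ has codimension $\ge 2$ in it. An irreducible component
of $X_v$ through $\xi$ is therefore the closure of a $Q'$-orbit that lies in $\co$ and has a small
boundary. Both this orbit and its closure are unions of fibres of $\rho$, and we let $\co'$ be the
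image of the orbit.
\end{proof}

\subsection{}
In the next two statements, $\co\subset P$ is a regular orbit with a small boundary, $d=\dim\co$, and
\begin{center}
{\it the closure $X=\ov\co$ contains a $G$-fixed point $\xi_0$.}
\end{center}
If $\ah$ is admissible, then we choose $p(\xi_0)$ as the origin of the affine space $p(P)$. This
identifies $p(P)$ with the $G$-module $V=(\ah/\z)^*$. The following proposition is the place where
the Poisson bivector is used. Its conclusion should be compared with Lemma~\ref{lm:codim2}.

\begin{prop}   \label{prop:codim3}
Let $\ah$ be an admissible ideal such that $N$ acts on $p(P)=V$ trivially and $G$ acts non-trivially.
Let $Z\subset V$ be the null-cone of $G$, and let $s:V\to P$ be a $G$-equivariant affine section of $p$
with $s(0)=\xi_0$. Then $s(Z)\subset X$, the orbit $p(\co)$ is dense in $Z$, and its complement has
codimension at least $3$ in $Z$.
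\end{prop}
\begin{proof}
1) \ If $z\in Z$, then $\xi_0\in\ov{G{\cdot}s(z)}$. Hence $s(z)\in X$ by
Theorem~\ref{thm:local}(ii). Write $p(\co)=G{\cdot}v$. Since $0\in p(X)\subset\ov{G{\cdot}v}$,
we have $v\in Z$. It follows that $p(X)=\ov{G{\cdot}v}=Z$. Set $k=\dim Z$.

Let $Z_1$ be an irreducible component of $Z\setminus G{\cdot}v$. All fibres of $X\to Z$ are non-empty
and have dimension at least $d-k$, whereas $X\cap p^{-1}(Z_1)$ lies in $X\setminus\co$ and has
dimension at most $d-2$. Hence $\dim Z_1\le k-2$. We are thus in the situation of
Section~\ref{sect2}, and we use the notation $c$ and $J$ introduced there.

2) \ Assume that $\dim Z_1=k-2$. Then, for a general $z\in Z_1$,
\begin{equation}   \label{eq:fibre}
    \dim\bigl(X\cap p^{-1}(z)\bigr)=d-k .
\end{equation}
Apply Theorem~\ref{thm:local} at the point $s(z)\in X$. We get $\sigma:\Theta\to P$, a point $y$,
and invariants $f_1,\dots,f_l$, where $l=\dim P-d$. Let $\Theta_z$ be the connected component of
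$(p\sigma)^{-1}(z)$ that contains $y$. It is smooth of dimension
$\dim P-\dim V=(d-k)+(l-c)$; note that $l\ge c$ by \eqref{eq:fibre}. Also by \eqref{eq:fibre}, the
fibre of $(f_1,\dots,f_l):\Theta_z\to\mathbb A^l$ has dimension at most $d-k$ at $y$. So the image of
this map has dimension at least $l-c$. After renumbering, there is a point $y'\in\Theta_z$ at which the
restrictions of $f_1,\dots,f_{l-c}$ to $\Theta_z$ have linearly independent differentials.

Let $a_1,\dots,a_{k+c}$ be linear coordinates on $V$, pulled back to $\Theta$. We can choose
$r=d-k$ further functions $w_j$ so that
\[
    a_1,\dots,a_{k+c},\quad f_1,\dots,f_{l-c},\quad w_1,\dots,w_r
\]
is a system of \'etale coordinates near $y'$. Lift $\Pi$ to $\Theta$. The $f_i$ are Casimir
functions, and $\{a_i,a_j\}=0$ because $\ah$ is admissible. Therefore
\[
   \Pi=\sum_{j=1}^r\theta_j\wedge\partial_{w_j}+
       \sum_{i<j}\{w_i,w_j\}\,\partial_{w_i}\wedge\partial_{w_j},
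   \qquad \theta_j=\sum_i\{a_i,w_j\}\,\partial_{a_i} .
\]
Using the $\partial_{a_i}$, we regard polyvector fields on $V$ as polyvector fields near $y'$.
The Hamiltonian field of $w_j$ is a combination of fields coming from $\q$, and $\n$ annihilates the
$a_i$. Hence each $\theta_j$ is a combination of the fields $x\in\g$ on $V$, with coefficients
regular at $y'$.

3) \ Expand the $d$-vector field $\Pi^{d/2}$. A term with $j$ factors of the form $\theta_i$ has
$d-j$ factors of the form $\partial_{w_i}$. If $j<k$, then it vanishes since $d-j>r$. If $j>k$, then it
vanishes since the $G$-orbits in $V$ have dimension at most $k$. For $j=k$, we apply
Lemma~\ref{lm:wedge}. As $z\in V_{sing}$, this gives
\[
    \Pi^{d/2}=h\cdot J\wedge\partial_{w_1}\wedge\dots\wedge\partial_{w_r},
\]
where $h$ is regular at $y'$ and $h(y')=0$. Thus $\Pi^{d/2}$ vanishes on a hypersurface. But its
zero set is $\Theta_{sing}$, which has codimension at least $2$. This contradiction shows that
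$\dim Z_1\le k-3$.
\end{proof}

\begin{thm}   \label{thm:affine}
Set $\nu_0=\xi_0\vert_\n$. Then

{\sf (i)} \ the image of $X$ in $\n^*$ is the single orbit $N{\cdot}\nu_0$;

{\sf (ii)} \ $[\q_{\xi_0},\n\cap\q_{\xi_0}]\subset\z$.
\end{thm}
\begin{proof}
First we deduce (ii) from (i). By (i), restriction to $\n$ maps $T_{\xi_0}X$ into
$\n{\cdot}\nu_0$, and the latter space is annihilated by $\n\cap\q_{\xi_0}$. So the image of
$\n\cap\q_{\xi_0}$ in $\q/\z=T^*_{\xi_0}P$ annihilates $T_{\xi_0}X$, and
Theorem~\ref{thm:local}(iii) applies.

We prove (i) by induction on $\dim P$, for all triples $(Q,\z,\chi)$ at once. The orbit
$N{\cdot}\nu_0$ is closed and $Q$-stable. It is therefore enough to find $\xi\in\co$ with
$\xi\vert_\n=\nu_0$. Consider the following ideals of $\q$, both of which contain $\z$:
\[
   \n_2=\{x\in\n\mid[\n,x]\subset\z\},\qquad \ce=\{x\in\n\mid\chi([\n_2,x])=0\} .
\]
Suppose that $\ce=\z$; this includes the case $\dim P=0$. Then $\n/\z$ embeds in $(\n_2/\z)^*$.
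Hence $\n_2=\n$ and the form $\chi([\ ,\ ])$ is non-degenerate on $\n/\z$. In this case $N$ acts
transitively, by translations, on the set of extensions of $\chi$ to $\n$, and (i) follows.

Suppose now that $\ce\ne\z$, and let $\ah/\z$ be a simple $Q$-submodule of $\ce/\z$. Since $N$ acts
trivially on $\ah/\z$, we have $\ah\subset\n_2\cap\ce$. Thus $\ah$ is admissible. The group $N$ acts
on $p(P)=V$ by translations, which are given by the $G$-equivariant linear map
$\n\to V$, $x\mapsto-\chi([x,\cdot\,])$. As $V$ is simple, this map is zero or onto.
There are two cases.

1) \ {\sl The map $\n\to V$ is onto, or $Q$ acts trivially on $p(P)$.} \
Then $v=p(\xi_0)$ belongs to $p(\co)$, and $Q_v=G\ltimes N_v$. Apply Lemma~\ref{lm:mackey}(ii) to
$\xi_0$, and then the induction hypothesis to the $G$-fixed point $\rho(\xi_0)\in P'$. We obtain a point
$\xi\in\co\cap p^{-1}(v)$ that agrees with $\xi_0$ on $\n\cap\q_v$. Some $\zeta\in\q_v^\perp$
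therefore agrees with $\xi_0-\xi$ on $\n$. By Lemma~\ref{lm:mackey}(i), the point $\xi+\zeta$ lies in
$\co$, and its restriction to $\n$ is $\nu_0$.

2) \ {\sl $N$ acts trivially on $p(P)$ and $G$ acts non-trivially.} \
We show that this cannot happen. Since $G$ is reductive, a section $s$ as in
Proposition~\ref{prop:codim3} exists. Take $v\in p(\co)$. By that proposition, $s(v)\in X$.
We have $Q'=G_v^\circ\ltimes N$. The point $\xi'=\rho(s(v))$ is fixed by $G_v^\circ$, and this group
contains a Levi subgroup of $Q'$. By Lemma~\ref{lm:mackey}(ii), the induction hypothesis applies to
$\xi'\in P(Q',\ah,v)$.

Let $\ut$ be the Lie algebra of the unipotent radical of $G_v^\circ$. It lies in the Lie algebra of the
unipotent radical of $Q'$, and $\ut\subset\g_v\subset\q'_{\xi'}$. Assertion (ii) for $\xi'$ now gives
\[
    [\g_v,\ut]\subset\ah\cap\g=0 .
\]
By Lemma~\ref{lm:codim2}, the complement of $G{\cdot}v$ in $Z$ has codimension $2$. This contradicts
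Proposition~\ref{prop:codim3}.
\end{proof}

\begin{thm}   \label{thm:main}
Suppose that some regular orbit $\co\subset\q^*$ has a small boundary and $0\in\ov\co$.
Then the Lie algebra $\q$ is reductive.
\end{thm}
\begin{proof}
Apply Theorem~\ref{thm:affine}(ii) with $\z=0$ and $\xi_0=0$. It gives $[\q,\n]=0$.
\end{proof}

\section{Further characterisations of reductive Lie algebras}
\label{sect4}

\subsection{}
From now on, $l=\ind\q$ and $d=\dim\q-l$. As in \cite{coadj07,py}, $\q$ is said to have the
{\sl codim-2\/} property if $\codim\q^*_{sing}\ge 2$.

\begin{thm}   \label{thm:equiv}
For an algebraic Lie algebra $\q$, each of the following conditions implies all the others:

{\sf (a)} \ $\q$ is reductive;

{\sf (b)} \ $\dim(\N\cap\q^*_{sing})\le d-2$;

{\sf (c)} \ $\N$ consists of finitely many orbits;

{\sf (d)} \ $\q$ has the {\sl codim-2\/} property, and the scheme $\N$ is normal of dimension $d$;

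{\sf (e)} \ $\q$ is unimodular, and the scheme $\N$ is normal and has a dense orbit.
\end{thm}
\begin{proof}
By \cite{ko63}, (a) implies the other conditions. Coadjoint orbits have even dimension, so (c)
implies (b).

Assume (b), and let $X\subset\N$ be a $d$-dimensional irreducible component of the asymptotic cone
of a regular orbit. It is $Q$-stable and contains $0$. By (b), it contains a regular orbit, which is
then dense in $X$. The boundary of this orbit lies in $\N\cap\q^*_{sing}$. Hence (a) follows from
Theorem~\ref{thm:main}.

Assume (d) or (e). In case (e), the dense orbit is regular by Subsection~\ref{subs:linear}, so
$\dim\N=d$ in both cases. Let $\xi$ be a smooth point of the scheme $\N$. There are invariants
$q_1,\dots,q_l$ such that $J=J(q_1,\dots,q_l)$ is nonzero at $\xi$. On the set of regular points, we
have $J=h\,\Pi^{d/2}$ for a regular function $h$. In case (d), $h$ extends to $\q^*$. In case (e), both
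$J$ and $\Pi$ are $Q$-invariant. Then $h$ is constant on the dense orbit, and $J$ is a constant
multiple of $\Pi^{d/2}$ at all points of $\N$. In either case, $\Pi^{d/2}(\xi)\ne 0$. Thus
$\N\cap\q^*_{sing}$ lies in the singular locus of $\N$, and normality yields (b).
\end{proof}

\begin{cor}
If $\q$ is algebraic, non-abelian, and not isomorphic to $\tri$, then
\[
    \codim\q^*_{sing}\le\ind\q+1 .
\]
\end{cor}
\begin{proof}
If $\q$ is not reductive, then condition (b) fails and $\dim\q^*_{sing}\ge d-1$. If $\q$ is
reductive, then $\codim\q^*_{sing}=3$ and $\ind\q\ge 2$.
\end{proof}

The bound is attained for every value of the index. Indeed, let $\q=\bbk\ltimes\bbk^{l+1}$, where the
first factor acts on the abelian ideal by scalars. Then $\ind\q=l$, and $\q^*_{sing}$ is the
annihilator of this ideal.

\subsection{}
Kostant's freeness theorem is equivariant: $\eus S(\q)=\eus S(\q)^Q\otimes H$ for a $Q$-stable
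subspace $H$. This form of freeness is also special to the reductive case.

\begin{thm}   \label{thm:harm}
Suppose that the ideal of some closed regular orbit $\co\subset\q^*$ is generated by invariants.
If the multiplication $\eus S(\q)^Q\otimes H\to\eus S(\q)$ is bijective for a $Q$-stable subspace
$H$, then $\q$ is reductive.
\end{thm}
\begin{proof}
The coordinate rings of $\co$ and of the scheme $\N$ are both isomorphic to $H$ as $Q$-modules.
Since $\bbk[\co]^Q=\bbk$, the resulting isomorphism between them takes constants to constants.
Evaluation at $0\in\N$ is an invariant functional. Hence $1\notin\q{\cdot}\bbk[\co]$. Only this fact is
needed below, and by the Lefschetz principle we may assume that $\bbk=\mathbb C$.

Let $\omega$ be the symplectic form on $\co$ and $m=d/2$. As $\co$ is affine and homogeneous, every
regular $(d-1)$-form on it is a sum of forms $\iota_x(h\,\omega^m)$ with $x\in\q$ and
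$h\in\bbk[\co]$. The differential of such a form is $(x{\cdot}h)\,\omega^m$. So $\omega^m$ is not exact,
and its class in $H^d(\co,\mathbb C)$ is nonzero by the algebraic de Rham theorem.

Take $\xi\in\co$, a Levi subgroup $L$ of $Q_\xi$, and a Levi subgroup $G\supset L$ of $Q$. The natural
map $j:G/L\to\co$ is a homotopy equivalence, and therefore $j^*\omega^m\ne 0$. The rank of
$j^*\omega$ equals the dimension of the $G$-orbit of $\xi\vert_\g$. Thus $d\le\dim\g-\rk\g$.
It follows that a regular semisimple element of $\g^*=\n^\perp$ is regular in $\q^*$. Its stabiliser is
$\te\oplus\n$, where $\te$ is a Cartan subalgebra of $\g$, and the stabilisers of regular elements are
abelian \cite{dv}. Hence $\n$ is abelian and is a trivial $\g$-module.
\end{proof}

Theorem~\ref{thm:harm} applies to Feigin's contraction of a simple Lie algebra. Indeed, the results of
\cite[\S\S\,3--4]{py} show that a fibre of the quotient morphism on which the basic invariant of highest
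degree is nonzero is a single orbit, and that it is reduced. So in this case $\eus S(\q)$ is free over
$\eus S(\q)^Q$, but no basis spans a $Q$-stable subspace.

\subsection{}
The following examples show that the hypotheses cannot be omitted.

\textbullet \ \ For the Takiff algebra $\tri\ltimes\tri^a$, the null-cone consists of the pairs
$(x,y)\in\tri\times\tri$ with $\operatorname{tr}x^2=\operatorname{tr}xy=0$. It is a reduced irreducible
complete intersection with a dense orbit, and the boundary of this orbit is the divisor $\{x=0\}$.
So $d-2$ cannot be replaced with $d-1$ in (b), and `normal' cannot be replaced with `reduced and
irreducible' in (d) or (e).

\textbullet \ \ The Heisenberg algebra is unimodular, and its null-cone is smooth of dimension $d$
but has no dense orbit. The non-abelian two-dimensional algebra has a smooth null-cone with a dense
orbit, but it is not unimodular. Neither algebra has the {\sl codim-2\/} property.

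\textbullet \ \ Theorem~\ref{thm:main} fails for other representations. The group of block-triangular
matrices of order $4$ with diagonal blocks in $SL_2$ has an open orbit in $\bbk^4$ whose complement is
a plane.

\begin{rmk}
Regularity of the orbit is essential for the construction of local invariants in
Theorem~\ref{thm:local}. We do not know whether every conical coadjoint orbit with a small boundary
is a nilpotent orbit of a semisimple quotient of $\q$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{duflo} M.~Duflo, Th\'eorie de Mackey pour les groupes de Lie alg\'ebriques,
{\it Acta Math.} {\bf 149} (1982), 153--213.

\bibitem{dv} M.~Duflo and M.~Vergne, Une propri\'et\'e de la repr\'esentation coadjointe d'une
alg\`ebre de Lie, {\it C.\,R. Acad. Sci. Paris S\'er. A} {\bf 268} (1969), 583--585.

\bibitem{sga1} A.~Grothendieck, {\it Rev\^etements \'etales et groupe fondamental (SGA 1)},
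Lecture Notes in Math. {\bf 224}, Springer, 1971.

\bibitem{sga2} A.~Grothendieck, {\it Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de
Lefschetz locaux et globaux (SGA 2)}, North-Holland, 1968.

\bibitem{kall} R.~K\"allstr\"om, The Zariski--Lipman conjecture for complete intersections,
{\it J. Algebra} {\bf 337} (2011), 169--180.

\bibitem{knop} F.~Knop, \"Uber die Glattheit von Quotientenabbildungen,
{\it Manuscripta Math.} {\bf 56} (1986), 419--427.

\bibitem{ko63} B.~Kostant, Lie group representations on polynomial rings,
{\it Amer. J. Math.} {\bf 85} (1963), 327--404.

\bibitem{must} M.~Musta\c{t}\u{a}, Jet schemes of locally complete intersection canonical singularities
(with an appendix by D.~Eisenbud and E.~Frenkel), {\it Invent. Math.} {\bf 145} (2001), 397--424.

\bibitem{nam1} Y.~Namikawa, On the structure of homogeneous symplectic varieties of complete
intersection, {\it Invent. Math.} {\bf 193} (2013), 159--185.

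\bibitem{nam2} Y.~Namikawa, A characterization of nilpotent orbit closures among symplectic
singularities, {\it Math. Ann.} {\bf 370} (2018), 811--818; arXiv:1603.06105.

\bibitem{rims07} D.~Panyushev, Semi-direct products of Lie algebras and their invariants,
{\it Publ. RIMS} {\bf 43} (2007), 1199--1257.

\bibitem{coadj07} D.~Panyushev, On the coadjoint representation of $\mathbb Z_2$-contractions of
reductive Lie algebras, {\it Adv. Math.} {\bf 213} (2007), 380--404.

\bibitem{ppy} D.~Panyushev, A.~Premet, and O.~Yakimova, On symmetric invariants of centralisers in
reductive Lie algebras, {\it J. Algebra} {\bf 313} (2007), 343--391.

\bibitem{py} D.~Panyushev and O.~Yakimova, A remarkable contraction of semisimple Lie algebras,
{\it Ann. Inst. Fourier} {\bf 62} (2012), 2053--2068.

\bibitem{rt} M.~Ra\"{\i}s and P.~Tauvel, Indice et polyn\^omes invariants pour certaines alg\`ebres de
Lie, {\it J. Reine Angew. Math.} {\bf 425} (1992), 123--140.

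\bibitem{stacks} The Stacks Project Authors, {\it The Stacks Project}, chapter ``Fundamental Groups of
Schemes'', section ``Purity of ramification'', \url{https://stacks.math.columbia.edu}.

\bibitem{surpr} O.~Yakimova, Surprising properties of centralisers in classical Lie algebras,
{\it Ann. Inst. Fourier} {\bf 59} (2009), 903--935.

\end{thebibliography}
\end{document}
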